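\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\e{\mathbf e}
\newcommand\g{\mathbf g}
\newcommand\0{\mathbf 0}
\newcommand\1{\mathbf 1}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Strict convexity by counting midpoints]{Strict convexity for the generalised\\
honeycomb dimer model by counting midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

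\begin{document}

\begin{abstract}
The surface tension of the generalised honeycomb dimer model is strictly convex in
every dimension. This follows from a theorem of Sheffield, whose proof was shortened
for this model by Lammers. We give a direct proof by counting in finite volume. It
consists of two applications of the discrete Pr\'ekopa--Leindler inequality of Klartag
and Lehec: one inside a hole of fixed size, where the inequality is strict, and one on
the complement of a periodic array of such holes. Gibbs measures, specific entropy,
cluster swapping, and the Burton--Keane argument are not needed. All ingredients,
including the inequality itself, are proved in full.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The surface tension of a height function model measures, on the exponential scale, how
many configurations follow a given slope. Its strict convexity is what makes limit
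shapes unique. For planar dimers, this property can be read off from the exact formula
of Cohn, Kenyon, and Propp~\cite{CKP}. No such formula is known for the
higher-dimensional version of the honeycomb dimer model, which is due to Linde, Moore,
and Nordahl~\cite{LMN}. For that model, strict convexity is a case of Sheffield's
theorem on convex nearest-neighbour potentials~\cite{S}. Lammers~\cite{L} gave a
simpler proof tailored to the model, and Lammers and Tassy~\cite{LT} later treated a
wide class of monotone Lipschitz models.

These three proofs follow a common plan. Starting from two slopes, one builds a
shift-invariant measure on pairs of height functions with the average slope, by means
of cluster swaps in~\cite{S,L} and of moats in~\cite{LT}. If the surface tension were
affine between the two slopes, then this measure would minimise the specific free
energy, and would therefore tolerate local modifications. Its infinite level sets then
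contradict the argument of Burton and Keane~\cite{BK}. The present article replaces
this plan by an inequality between the sizes of three finite sets.

\subsection{The model and its surface tension}
Fix $d\geq2$, and set $\1:=\e_1+\dots+\e_d$. The \emph{edges} of $\Z^d$ are the pairs
$(\x,\x+\e)$ with $\e\in\{\e_1,\dots,\e_d,\1\}$. A \emph{height function} is a map
$h:\Z^d\to\Z$ such that
\begin{equation}\label{eq:edge}
  h(\x)\leq h(\x+\e)\leq h(\x)+1
\end{equation}
on every edge. Write $\Omega(R,h)$ for the set of height functions which agree with
$h$ outside $R\subset\Z^d$. A \emph{slope} is a linear form $s$ on $\R^d$ which
satisfies~\eqref{eq:edge}. The slopes form the simplex
\[
  \cS:=\{s:\ s(\e_1),\dots,s(\e_d)\geq0,\ s(\1)\leq1\}.
\]
Rounding a slope upwards gives a height function $\lceil s\rceil$. With
$\Pi_n:=[-n,n)^d\cap\Z^d$, the \emph{surface tension} is
\begin{equation}\label{eq:sigma}
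  \sigma(s):=\lim_{n\to\infty}-\frac1{|\Pi_n|}\log Z_n(s),
  \qquad Z_n(s):=|\Omega(\Pi_n,\lceil s\rceil)|.
\end{equation}

This is the setting of~\cite{L} in other coordinates. There, the lattice is generated by
vectors $\g_1,\dots,\g_{d+1}$ of sum zero, a height function $f$ has
$f(\0)\in(d+1)\Z$ and increments in $\{1,-d\}$ along each $\g_i$, and a slope
$\tilde s$ has $\tilde s(\g_i)\leq1$ for each $i$. Identify $\g_i$ with $\e_i$ for
$i\leq d$, so that $\g_{d+1}=-\1$, and substitute
\[
  f(\x)=\x_1+\dots+\x_d-(d+1)h(\x),\qquad
  \tilde s(\x)=\x_1+\dots+\x_d-(d+1)s(\x).
\]
This is a bijection on height functions and an affine bijection on slopes. The largest
$f$ below $\tilde s$ corresponds to $\lceil s\rceil$, and the boxes are the same. The
two surface tensions therefore coincide.

\subsection{Main result}
We prove the strict convexity theorem of~\cite[Section~9]{L}, in the full form which is
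established there.

\begin{theorem}\label{thm:main}
Let $d\geq2$. If $s_1,s_2\in\cS$ are distinct and $s:=(s_1+s_2)/2$ is an interior point
of $\cS$, then
\begin{equation}\label{eq:main}
  2\sigma(s)<\sigma(s_1)+\sigma(s_2).
\end{equation}
Consequently, $\sigma$ is strictly convex on the interior of $\cS$.
\end{theorem}

The idea is as follows. The average of two height functions may be rounded down or up,
and both results are height functions. The inequality of Klartag and Lehec~\cite{KL}
turns this fact into convexity of $\sigma$. To obtain strictness, we first sum over
the heights inside many well-separated holes of a fixed size. If two height functions
have different slopes around a hole, then the lowest filling for their rounded average
is not the rounded average of any two of their fillings. Each such hole gains a
constant factor. The inequality, applied to the heights outside the holes, collects
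these factors into a gain which is exponential in the volume.

The contribution of this article is this two-step argument. It makes no use of
infinite-volume measures, of the geometry of level sets, or of the theorem that entropy
minimisers are Gibbs measures, which~\cite{L} quotes from~\cite{S}. The tools that it
does use are known, and we reprove them so that no step rests on a citation.

Several related ideas should be credited. Closure under rounded midpoints is a basic
notion of discrete convex analysis~\cite{Mu}, and log-concavity of the resulting counts
of extensions, without strictness, appears in work of Speyer~\cite{Sp}. The continuous
Pr\'ekopa--Leindler inequality has been applied to real-valued surfaces, for example by
Johnston and Prochno~\cite{JP} and, with a quantified gain, by Magazinov and
Peled~\cite{MP}. Integrating out some of the variables in order to improve convexity is
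a device used by Cotar and Deuschel~\cite{CD} for non-convex potentials.

\subsection{Structure of the article}
Section~\ref{sec:hf} contains the basic properties of height functions and the midpoint
inequality. Section~\ref{sec:periodic} shows that periodic height functions are
typically flat, and that they may be used to compute $\sigma$. The new argument is in
Section~\ref{sec:strict}.

\section{Height functions and their midpoints}\label{sec:hf}

\subsection{Basic properties}
The \emph{midpoints} of two integer-valued functions $u_1$ and $u_2$ on the same set are
\[
  u_-:=\Big\lfloor\frac{u_1+u_2}2\Big\rfloor,\qquad
  u_+:=\Big\lceil\frac{u_1+u_2}2\Big\rceil.
\]
The subscripts $\pm$ have this meaning throughout, whichever letter carries them.
Condition~\eqref{eq:edge} is preserved by averaging, rounding, and taking minima and
maxima. Thus, if $h_1$ and $h_2$ are height functions, then so are $h_\pm$,
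$h_1\wedge h_2$, and $h_1\vee h_2$.

For finite $R$, a function $g\in\Omega(R,h)$ is determined by the bits
$g(\x)-g(\x-\e_1)$ with $\x\in R$. Hence
\begin{equation}\label{eq:count}
  1\leq|\Omega(R,h)|\leq2^{|R|},
\end{equation}
and in particular $\sigma$ is bounded.

The \emph{cone} $\rho(\x):=\max\{0,\x_1,\dots,\x_d\}$ is a height function. Height
functions are nondecreasing in each coordinate, and
$\y\leq\x+\rho(\y-\x)\1$ coordinatewise. Every height function $h$ therefore satisfies
\begin{equation}\label{eq:lip}
  h(\y)-h(\x)\leq\rho(\y-\x).
\end{equation}
Write $|\x|:=\max_i|\x_i|$, and define $\|\x\|_s:=\rho(\x)-s(\x)$ for $s\in\cS$. Since
$\|\x\|_s\leq2|\x|$, the function $h-s$ is $2$-Lipschitz for $|\cdot|$. Note also that
$\rho(\x)=\max_{q\in\cS}q(\x)$. If $s$ is an interior point of $\cS$, then there is a
constant $c=c(s)>0$ such that all forms $\x\mapsto s(\x)\pm c\x_i$ belong to $\cS$, and
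so
\begin{equation}\label{eq:slack}
  \|\x\|_s\geq c|\x|.
\end{equation}

\subsection{The midpoint inequality}
The following theorem is due to Klartag and Lehec~\cite[Theorem~1.4]{KL} for one
variable; see~\cite[Theorem~1.2]{HKS} for several variables. We prove it with the
monotone coupling, following Gozlan, Roberto, Samson, and Tetali~\cite{GRST}, but
reach their entropy inequality by a shorter route.

\begin{theorem}[Midpoint inequality]\label{thm:KL}
Let $\Gamma$ be a finite set, and let $F_1,F_2,G,H:\Z^\Gamma\to[0,\infty)$ have finite
support. If $F_1(u_1)F_2(u_2)\leq G(u_-)H(u_+)$ for all $u_1,u_2\in\Z^\Gamma$, then
\[
  \Big(\sum F_1\Big)\Big(\sum F_2\Big)\leq\Big(\sum G\Big)\Big(\sum H\Big).
\]
\end{theorem}

\begin{proof}
It suffices to treat $|\Gamma|=1$, because that case shows that the hypothesis survives
summation over one coordinate. By scaling, we may assume that $\sum F_1=\sum F_2=1$.
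Equip $(0,1)$ with Lebesgue measure, and let $X_i:(0,1)\to\Z$ be nondecreasing with law
$F_i$. The midpoints $X_-$ and $X_+$ are also nondecreasing; call their laws $\mu$ and
$\nu$. For $t<t'$ we have
\[
  1_{X_-(t)=X_-(t')}+1_{X_+(t)=X_+(t')}\leq1_{X_1(t)=X_1(t')}+1_{X_2(t)=X_2(t')}.
\]
Indeed, the two sides agree if $X_1+X_2$ increases by at most one between $t$ and $t'$,
and otherwise the left side is zero. Integrate against $(t'-t)^{\alpha-1}\,dt\,dt'$,
where $\alpha>0$. Each level set is an interval, and an interval of length $l$
contributes $l^{1+\alpha}/(\alpha+\alpha^2)$. Therefore
\[
  \sum\mu^{1+\alpha}+\sum\nu^{1+\alpha}\leq\sum F_1^{1+\alpha}+\sum F_2^{1+\alpha}.
\]
Both sides equal two at $\alpha=0$. Comparing their derivatives at that point, and then
using the hypothesis, we get
\[
  \E\log\big(\mu(X_-)\nu(X_+)\big)\leq\E\log\big(F_1(X_1)F_2(X_2)\big)
  \leq\E\log\big(G(X_-)H(X_+)\big).
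\]
Jensen's inequality now gives
\[
  0\leq\E\log\frac{G(X_-)}{\mu(X_-)}+\E\log\frac{H(X_+)}{\nu(X_+)}
  \leq\log\sum G+\log\sum H.\qedhere
\]
\end{proof}

The theorem contains the FKG inequality~\cite{FKG}, of which we need one case.

\begin{lemma}\label{lem:FKG}
Let $h$ be uniformly distributed on a finite set $L$ of height functions which is closed
under $\wedge$ and $\vee$. Then $\Cov(h(\x),h(\y))\geq0$ for all $\x,\y\in\Z^d$.
\end{lemma}

\begin{proof}
Encode the elements of $L$ injectively by finitely many of the bits $1_{h(\z)\geq j}$.
The midpoints of two bits are their minimum and maximum. Let $A,B\subset L$ be the
events $\{h(\x)\geq a\}$ and $\{h(\y)\geq b\}$. Theorem~\ref{thm:KL}, applied to the
indicators of $A$, $B$, $L$, and $A\cap B$, gives $|A||B|\leq|L||A\cap B|$. This says
that $\Cov(1_A,1_B)\geq0$. Now sum over $a,b\in\Z$.
\end{proof}

\section{The periodic setting}\label{sec:periodic}

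The results of this section are of a standard kind; compare~\cite{CKP,S,MT,L}. Write
$\cS_n$ for the set of slopes which take integer values on $2n\Z^d$. For $q\in\cS_n$,
let $\Omega_n(q)$ be the set of height functions $h$ such that $h(\0)=0$ and $h-q$ is
$2n\Z^d$-periodic. This set is finite, and it contains $\lceil q\rceil$. Each
\emph{shift} $h\mapsto h(\cdot+\y)-h(\y)$ permutes $\Omega_n(q)$, and so preserves the
uniform distribution.

\subsection{Flatness}

\begin{lemma}\label{lem:flat}
Set $\theta:=(d+1)/(d+2)$. There is a constant $C=C(d)$ such that, for all $n,k\geq1$
and $q\in\cS_n$, a uniformly random $h\in\Omega_n(q)$ satisfies
\[
  \E\max_{\Pi_k}|h-q|\leq Ck^\theta.
\]
\end{lemma}

\begin{proof}
By shift-invariance, $h(\x)-h(\y)$ has the law of $h(\x-\y)$. The function $\E h$ is
thus additive. It equals $q$ on $2n\Z^d$, and hence everywhere. Moreover,
Lemma~\ref{lem:FKG} gives
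\[
  \Var h(\x-\y)=\Var(h(\x)-h(\y))\leq\Var h(\x)+\Var h(\y).
\]
Since $\Var h(\pm\e_i)\leq1$, we obtain $\E(h(\x)-q(\x))^2\leq dk$ for all
$\x\in\Pi_k$.

Let $\ell:=\lceil k^\theta\rceil\leq k$. The set $\Pi_k\cap\ell\Z^d$ has at most
$(3k/\ell)^d$ points, and every point of $\Pi_k$ is within distance $\ell$ of it. Bound
the maximum of $(h-q)^2$ over this set by the sum. As $h-q$ is $2$-Lipschitz, we find
\[
  \E\max_{\Pi_k}|h-q|\leq2\ell+\sqrt{(3k/\ell)^d\,dk}\leq Ck^\theta.\qedhere
\]
\end{proof}

\subsection{Comparison with fixed boundary conditions}
In this subsection, $s$ is an interior point of $\cS$, and $c$ is as
in~\eqref{eq:slack}. Write $\partial_n:=\Pi_n\smallsetminus\Pi_{n-1}$. The next lemma is
the usual Kirszbraun extension.

\begin{lemma}\label{lem:glue}
Let $1\leq m<n$. Let $h$ and $h'$ be height functions such that $|h-s|$ on
$\partial_m$ and $|h'-s|$ on $\partial_n$ are at most $c(n-m)/2$. Then some height
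function equals $h$ on $\Pi_m$ and $h'$ outside $\Pi_{n-1}$.
\end{lemma}

\begin{proof}
Let $\psi$ equal $h$ on $\partial_m$ and $h'$ on $\partial_n$. If $\x$ and $\y$ lie in
the same one of these two sets, then $\psi(\y)-\psi(\x)\leq\rho(\y-\x)$
by~\eqref{eq:lip}. If they lie in different ones, then $|\y-\x|\geq n-m$,
and~\eqref{eq:slack} gives
\[
  \psi(\y)-\psi(\x)\leq s(\y-\x)+c(n-m)\leq\rho(\y-\x).
\]
The height function
$\bar\psi:=\min_{\x\in\partial_m\cup\partial_n}(\psi(\x)+\rho(\cdot-\x))$ therefore
extends $\psi$. Use $h$ on $\Pi_m$, use $\bar\psi$ on $\Pi_n\smallsetminus\Pi_{m-1}$,
and use $h'$ outside $\Pi_{n-1}$. These definitions agree where they overlap, and each
edge lies within one of the three sets.
\end{proof}

\begin{remark}\label{rem:limit}
The lemma also shows that the limit in~\eqref{eq:sigma} exists. Fix an integer
$b\geq2/c$. Every shift of $\lceil s\rceil$ is within distance one of $s$, so
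$|\Omega(\z+\Pi_{m+b},\lceil s\rceil)|\geq Z_m(s)$ for all $\z$. Packing $\Pi_n$ with
non-adjacent translates of $\Pi_{m+b}$ gives
$\log Z_n(s)\geq\lfloor n/(m+b+1)\rfloor^d\log Z_m(s)$. Letting first $n$ and then $m$
tend to infinity shows that the lower and upper limits agree.

If instead $s\in\partial\cS$, then $s(\e_i)=0$ for some $i$, or $s(\1)=1$. All increments
in that direction are then forced by the boundary condition, so that $Z_n(s)=1$ and
$\sigma(s)=0$.
\end{remark}

\begin{proposition}\label{prop:torus}
If $q_n\in\cS_n$ converges to an interior point $s$ of $\cS$, then
\[
  \lim_{n\to\infty}-\frac1{|\Pi_n|}\log|\Omega_n(q_n)|=\sigma(s).
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and set $m:=\lfloor(1-\eta)n\rfloor$. We claim that, for large $n$,
\[
  Z_{m-1}(s)\leq|\Omega_n(q_n)|\qquad\text{and}\qquad
  \tfrac12|\Omega_m(q_m)|\leq Z_{n-1}(s).
\]
As $m$ takes all large values, the proposition follows on letting $n\to\infty$ and then
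$\eta\to0$. Observe that Lemma~\ref{lem:glue} tolerates deviations from $s$ of size
$c\eta n/2$, while $|q_n-s|$ and $|q_m-s|$ are $o(n)$ on $\Pi_n$.

For the first inequality, use Lemma~\ref{lem:glue} to join any
$h\in\Omega(\Pi_{m-1},\lceil s\rceil)$ to $h'=\lceil q_n\rceil$. The result is a
modification of $\lceil q_n\rceil$ inside $\Pi_{n-1}$. Repeat this modification in all
$2n\Z^d$-translates of $\Pi_{n-1}$, which are pairwise non-adjacent, and subtract the
value at $\0$. We obtain an element of $\Omega_n(q_n)$. It determines $h$ on $\Pi_m$ up
to a constant, and hence determines $h$.

For the second inequality, Lemma~\ref{lem:flat} and Markov's inequality show that at
least half of the functions $h\in\Omega_m(q_m)$ satisfy $|h-s|\leq c\eta n/2$ on
$\Pi_m$. Join each of them to $h'=\lceil s\rceil$. The resulting elements of
$\Omega(\Pi_{n-1},\lceil s\rceil)$ are distinct, because $h$ is determined by its values
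on $\Pi_m$.
\end{proof}

\section{Strict convexity of the surface tension}\label{sec:strict}

Let $s_1$, $s_2$, and $s$ be as in Theorem~\ref{thm:main}, and let $c=c(s)$ be as
in~\eqref{eq:slack}. After exchanging $s_1$ and $s_2$ if necessary, there is an index
$j$ such that
\[
  \delta:=s_1(\e_j)-s(\e_j)=s(\e_j)-s_2(\e_j)>0.
\]
Fix an integer $k$ so large that $r:=c(k-1)$ satisfies
\begin{equation}\label{eq:k}
  \delta r\geq4\qquad\text{and}\qquad\delta r\geq64Ck^\theta.
\end{equation}
Define the \emph{hole} $D$ and the constant $\gamma<1$ by
\[
  D:=\{\x\in\Z^d:\|\x\|_s<r\},\qquad\gamma:=1-2^{-|D|}.
\]
By~\eqref{eq:slack} we have $\0\in D\subset\Pi_{k-1}$, so every edge which meets $D$
lies in $\Pi_k$. For $i\in\{1,2\}$, call a height function $h$ \emph{$i$-flat} on a set
if any two values of $h-s_i$ on that set differ by at most $\delta r/2$.

\subsection{The gain from a single hole}

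\begin{lemma}\label{lem:hole}
Any two height functions $h_1$ and $h_2$ satisfy
\[
  |\Omega(D,h_1)|\,|\Omega(D,h_2)|\leq|\Omega(D,h_-)|\,|\Omega(D,h_+)|.
\]
If $h_i$ is $i$-flat on $\Pi_k$ for both $i$, then the right side may be multiplied by
$\gamma$.
\end{lemma}

\begin{proof}
If $g_i\in\Omega(D,h_i)$ for both $i$, then $g_\pm\in\Omega(D,h_\pm)$. The first
statement is thus Theorem~\ref{thm:KL} for the indicators of these four sets, viewed as
subsets of $\Z^D$. For the second statement it suffices to find one function
$g^*\in\Omega(D,h_-)$ which never occurs as $g_-$. We may then delete $g^*$ before
applying the theorem, and $|\Omega(D,h_-)|-1\leq\gamma|\Omega(D,h_-)|$
by~\eqref{eq:count}.

We construct $g^*$ by lowering a cone into the hole. Set
\[
  a:=\max_{\Pi_k\smallsetminus D}(h_--\rho).
\]
The height function $h_-\wedge(a+\rho)$ agrees with $h_-$ on $\Pi_k\smallsetminus D$.
Using it on $D$, and $h_-$ elsewhere, we obtain $g^*\in\Omega(D,h_-)$ with
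$g^*(\0)\leq a$. It remains to show that $g_-(\0)>a$ for every choice of $g_1$ and $g_2$.

Let $\y_1$ be the first of the points $\e_j,2\e_j,\dots$ outside $D$, and let $\y_2$ be
the first of the points $-\e_j,-2\e_j,\dots$ outside $D$. Both lie in $\Pi_k$. Since
$\|{\pm\e_j}\|_s\leq1$, we have $\|\y_i\|_s\leq r+1$ and $|\y_i|\geq r$. By the
definition of $\delta$,
\[
  \|\y_i\|_{s_i}=\|\y_i\|_s-\delta|\y_i|\leq r+1-\delta r.
\]
Also $h_i(\y_i)=g_i(\y_i)\leq g_i(\0)+\rho(\y_i)$ by~\eqref{eq:lip}. For any
$\x\in\Pi_k\smallsetminus D$, flatness and~\eqref{eq:k} now give
\[
  h_i(\x)-s_i(\x)\leq h_i(\y_i)-s_i(\y_i)+\frac{\delta r}2
  \leq g_i(\0)+\|\y_i\|_{s_i}+\frac{\delta r}2\leq g_i(\0)+r-1.
\]
Average over $i$, and subtract the inequality $\rho(\x)-s(\x)\geq r$. This yields
\[
  h_-(\x)-\rho(\x)\leq\frac{g_1(\0)+g_2(\0)}2-1<g_-(\0).
\]
Taking the maximum over $\x$ proves that $a<g_-(\0)$.
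\end{proof}

\subsection{The gain from many holes}
For each $n$, let $q_{i,n}$ be the slope obtained from $s_i$ by rounding its $d$
coefficients down to multiples of $1/n$, and set $q_n:=(q_{1,n}+q_{2,n})/2$. These three
slopes belong to $\cS_n$, and converge to $s_1$, $s_2$, and $s$ respectively. If
$h_i\in\Omega_n(q_{i,n})$ for both $i$, then $h_\pm\in\Omega_n(q_n)$, because $q_n$ is
integer-valued on $2n\Z^d$.

\begin{lemma}\label{lem:holes}
Let $n$ be a sufficiently large multiple of $k$, and set $N:=(n/k)^d$. Then
\[
  |\Omega_n(q_{1,n})|\,|\Omega_n(q_{2,n})|\leq4\gamma^{N/2}\,|\Omega_n(q_n)|^2.
\]
\end{lemma}

\begin{proof}
Partition $[0,2n)^d\cap\Z^d$ into $N$ \emph{cells} of the form $\z+\Pi_k$. Remove the
hole $\z+D$ from each cell, and write $\Gamma$ for the set that remains. Note that
$\0\in\Gamma$. No edge joins two of the holes or their periodic copies, so the holes can
be refilled independently. Thus, for any $q\in\cS_n$ and $h\in\Omega_n(q)$, the number
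of elements of $\Omega_n(q)$ which agree with $h$ on $\Gamma$ is
\[
  W(h):=\prod_{\z}|\Omega(\z+D,h)|,
\]
where the product runs over the $N$ cells.

Let $A_i$ be the set of functions in $\Omega_n(q_{i,n})$ which are $i$-flat on at least
$3N/4$ cells. We claim that
\begin{equation}\label{eq:half}
  |A_i|\geq\tfrac12|\Omega_n(q_{i,n})|.
\end{equation}
Take $h\in\Omega_n(q_{i,n})$ uniformly at random. By Lemma~\ref{lem:flat}
and~\eqref{eq:k}, we have $|h-q_{i,n}|\leq\delta r/8$ on $\Pi_k$ with probability at
least $7/8$. For large $n$ we also have $|q_{i,n}-s_i|\leq\delta r/8$ on $\Pi_k$, and
the two bounds together make $h$ $i$-flat on $\Pi_k$. By shift-invariance, the expected
number of cells on which $h$ is not $i$-flat is at most $N/8$. Markov's inequality
proves~\eqref{eq:half}.

If $h_1\in A_1$ and $h_2\in A_2$, then there are at least $N/2$ cells on which $h_1$ is
$1$-flat and $h_2$ is $2$-flat. Applying Lemma~\ref{lem:hole}, translated to each cell,
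we obtain
\begin{equation}\label{eq:W}
  W(h_1)W(h_2)\leq\gamma^{N/2}\,W(h_-)W(h_+).
\end{equation}
For $u\in\Z^\Gamma$, define
\[
  F_i(u):=|\{h\in A_i:h|_\Gamma=u\}|,\qquad G(u):=|\{h\in\Omega_n(q_n):h|_\Gamma=u\}|.
\]
Then, for all $u_1,u_2\in\Z^\Gamma$,
\[
  F_1(u_1)F_2(u_2)\leq\gamma^{N/2}\,G(u_-)G(u_+).
\]
Indeed, if the left side is nonzero, then choose $h_i\in A_i$ with $h_i|_\Gamma=u_i$.
We have $F_i(u_i)\leq W(h_i)$ and $G(u_\pm)=W(h_\pm)$, so that~\eqref{eq:W} applies.
Theorem~\ref{thm:KL}, with $H=\gamma^{N/2}G$, now gives
$|A_1||A_2|\leq\gamma^{N/2}|\Omega_n(q_n)|^2$. Combine this with~\eqref{eq:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take logarithms in Lemma~\ref{lem:holes}, divide by $|\Pi_n|=(2k)^dN$, and let
$n\to\infty$ along the multiples of $k$. Proposition~\ref{prop:torus} gives
\[
  \sigma(s_1)+\sigma(s_2)-2\sigma(s)\geq\frac{-\log\gamma}{2(2k)^d}>0,
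\]
which proves~\eqref{eq:main}. If $s_i\in\partial\cS$, then for that term we use the
trivial bound $\log|\Omega_n(q_{i,n})|\geq0=-\sigma(s_i)$ in place of the proposition;
see Remark~\ref{rem:limit}.

Finally, let $I$ be a nondegenerate closed segment in the interior of $\cS$. Subtract
an affine function from $\sigma|_I$ to obtain a bounded function $\varphi$ which
vanishes at both endpoints, and set $M:=\sup_I\varphi\geq0$. Any other point $t\in I$ is
the average of an endpoint and a different point of $I$, so $\varphi(t)<M/2$
by~\eqref{eq:main}. This forces $M=0$, and then $\varphi(t)<0$ for every such $t$. Hence
$\sigma$ is strictly convex on the interior of $\cS$.\qed

\begin{thebibliography}{GRST21}

\bibitem[BK89]{BK}
R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation},
Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem[CD12]{CD}
C.~Cotar and J.-D. Deuschel, \emph{Decay of covariances, uniqueness of ergodic
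component and scaling limit for a class of $\nabla\phi$ systems with non-convex
potential}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 819--853.

\bibitem[CKP01]{CKP}
H.~Cohn, R.~Kenyon, and J.~Propp, \emph{A variational principle for domino tilings},
J. Amer. Math. Soc. \textbf{14} (2001), 297--346.

\bibitem[FKG71]{FKG}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, \emph{Correlation inequalities on some
partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem[GRST21]{GRST}
N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali, \emph{Transport proofs of some
discrete variants of the Pr\'ekopa--Leindler inequality}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (2021), arXiv:1905.04038.

\bibitem[HKS21]{HKS}
D.~Halikias, B.~Klartag, and B.~A. Slomka, \emph{Discrete variants of Brunn--Minkowski
type inequalities}, Ann. Fac. Sci. Toulouse Math. (2021), arXiv:1911.04392.

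\bibitem[JP24]{JP}
S.~G.~G. Johnston and J.~Prochno, \emph{The macroscopic shape of Gelfand--Tsetlin
patterns and free probability}, arXiv:2410.10754.

\bibitem[KL19]{KL}
B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem},
Studia Math. \textbf{247} (2019), 85--107, arXiv:1802.04176.

\bibitem[Lam21]{L}
P.~Lammers, \emph{A generalisation of the honeycomb dimer model to higher dimensions},
Ann. Probab. \textbf{49} (2021), 1033--1066, arXiv:1905.13216.

\bibitem[LMN01]{LMN}
J.~Linde, C.~Moore, and M.~G. Nordahl, \emph{An $n$-dimensional generalization of the
rhombus tiling}, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AA} (2001), 23--42.

\bibitem[LT24]{LT}
P.~Lammers and M.~Tassy, \emph{Macroscopic behavior of Lipschitz random surfaces},
Probab. Math. Phys. \textbf{5} (2024), 177--267.

\bibitem[MP20]{MP}
A.~Magazinov and R.~Peled, \emph{Concentration inequalities for log-concave
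distributions with applications to random surface fluctuations}, arXiv:2006.05393.

\bibitem[MT16]{MT}
G.~Menz and M.~Tassy, \emph{A variational principle for a non-integrable model},
arXiv:1610.08103.

\bibitem[Mur03]{Mu}
K.~Murota, \emph{Discrete convex analysis}, SIAM, Philadelphia, 2003.

\bibitem[She05]{S}
S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem[Spe26]{Sp}
D.~E. Speyer, \emph{$L$-log-concavity and a proof of the conjecture of Lam, Postnikov
and Pylyavskyy}, preprint, 2026.

\end{thebibliography}

\end{document}
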